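\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{experiment}[theorem]{Random Experiment}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Wormhole Routing with Short Messages or:\\ What a Second Virtual Channel Is Worth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider wormhole routing of messages with $L$ flits along given paths of congestion $C$ and dilation $D$, in a network with $B$ virtual channels per edge. Cole, Maggs and Sitaraman (1996) determined the worst-case routing time up to a factor $(\log D)^{1/B}$ when messages are longer than their paths. For shorter messages their bounds are polynomially far apart.

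We close this gap up to a logarithmic factor. Our main result is that every instance can be routed in time
\[
O\Bigl(L+D+\frac{LC}{B}\min\bigl\{D^{1/B},\,L^{1/(B-1)}\bigr\}\Bigr),
\]
and that for every $B\ge2$ this is optimal up to a factor $O((\log C)^{1/(B-1)})$. It is optimal up to a constant factor if $L\ge D^{1-1/B}\log C$, and also if $B\ge 3$ is a fixed odd number and the paths are long. In particular, two virtual channels suffice to route messages of constant length in time $O(C+D)$. With a single channel, we show that messages of $16$ flits can require time $\Omega(CD/\log C)$.
\end{abstract}

\section{Introduction}
Consider a directed graph and a set of messages, called \emph{worms}, each consisting of $L$ flits. Worm $p$ has to follow a given path $e_{p,1},\dots,e_{p,d_p}$ that repeats no edge. Every path has at most $D$ edges (the \emph{dilation}) and every edge lies on at most $C$ paths (the \emph{congestion}). Each edge has $B$ \emph{virtual channels}~\cite{Dally}, each of which can store one flit. The flits of a worm follow its header on consecutive edges, so a worm that waits keeps blocking the edges behind its header.

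Formally, a \emph{schedule} gives for each worm an unbounded function $h_p:\mathbb Z_{\ge0}\to\mathbb Z_{\ge0}$ with $h_p(0)=0$ and $h_p(t+1)-h_p(t)\in\{0,1\}$. At time $t$ the worm \emph{holds} those edges $e_{p,j}$ of its path for which
\[
h_p(t)-L<j\le h_p(t),
\]
and no edge may be held by more than $B$ worms at the same time. The \emph{length} of the schedule is the first time at which $h_p\ge d_p+L$ for all $p$. We write $T_B(C,D,L)$ for the length of a shortest schedule in the worst instance with these parameters. If $C\le B$, no worm ever has to wait. Hence we assume throughout that $C\ge B+1$. Logarithms are to base $2$, and for $B=1$ every expression of the form $x^{1/(B-1)}$ is read as $+\infty$.

A single long path and a single congested edge show that $T_B(C,D,L)=\Omega(D+LC/B)$. For store-and-forward routing the corresponding trivial bound is attained, by the theorem of Leighton, Maggs and Rao~\cite{LMR}. Cole, Maggs and Sitaraman~\cite{CMS} showed that wormhole routing behaves differently. They proved
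\[
T_B(C,D,L)=O\Bigl(\frac{(L+D)\,C\,(D\log D)^{1/B}}{B}\Bigr),
\]
and gave a lower bound of $\Omega(LCD^{1/B}/B)$ for $D\ge B+1$ and $L=(1+\Omega(1))D$.

Their lower bound relies on a worm holding its entire path at once. For $L<D$ one can only apply it to paths of length about $L$, which gives $\Omega(D+CL^{1+1/B}/B)$. This leaves the case of short messages wide open. For instance, when $L$ and $B$ are constants, the two bounds are $\Omega(C+D)$ and $O(CD(D\log D)^{1/B})$. They do not even decide whether congestion and dilation have to be multiplied. We show that the answer depends on whether $B=1$.

\begin{theorem}\label{thm:upper}
For all $B\ge1$,
\[
T_B(C,D,L)=O\Bigl(D+\frac{LC}{B}\min\bigl\{D^{1/B},\,L^{1/(B-1)}\bigr\}\Bigr).
\]
\end{theorem}

Since a worm holds only $L$ edges at a time, one might expect $L^{1/B}$ in place of $L^{1/(B-1)}$. The larger exponent is in fact the correct one.

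\begin{theorem}\label{thm:lower}
There is a constant $K_0$ such that the following holds. If $B\ge2$, or if $B=1$ and $L\ge K_0\log C$, then
\[
T_B(C,D,L)=\Omega\Bigl(D+\frac{LC}{B}\min\bigl\{D^{1/B},\,(L/\log C)^{1/(B-1)}\bigr\}\Bigr).
\]
\end{theorem}

The constants in these two theorems are absolute. For odd $B$ we can move the logarithm to the other term. This also covers very short messages on a single channel.

\begin{theorem}\label{thm:odd}
Let $B\ge1$ be odd and $L\ge16$. With a constant that depends only on $B$,
\[
T_B(C,D,L)=\Omega\Bigl(D+LC\min\bigl\{(D/\log(CL))^{1/B},\,L^{1/(B-1)}\bigr\}\Bigr).
\]
\end{theorem}

Thus Theorem~\ref{thm:upper} is tight up to a constant factor in each of the following cases:
\begin{itemize}
\item $B=1$ and $L\ge K_0\log C$, where the routing time is $\Theta(LCD)$;
\item $B\ge2$ and $L\ge D^{1-1/B}\log C$, where it is $\Theta(D+LCD^{1/B}/B)$;
\item $B\ge3$ is fixed and odd and $D\ge L^{B/(B-1)}\log(CL)$, where it is $\Theta(D+CL^{B/(B-1)})$;
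\item $B\ge2+\log\log C$, for all $D$ and $L$.
\end{itemize}
In the other cases a factor $O((\log C)^{1/(B-1)})$ remains for $B\ge2$, and a factor $O(\log C)$ for $B=1$ and $L\ge16$. We do not resolve the case $B=1$, $L<16$.

\paragraph*{Overview of techniques.}
The bound with $D^{1/B}$ is the easy half of Theorem~\ref{thm:upper}: one random start delay per worm and the Lov\'asz Local Lemma suffice. To remove the dependence on $D$, we follow Leighton, Maggs and Rao and add random delays at finer and finer scales. Two things have to be done differently. First, a worm must not stop for long, since it would block $L$ edges. We therefore use delays that change slowly along the path and are nevertheless exactly uniform at every edge. Second, at the last scales a time window contains only about $B$ arrivals, while each random variable affects polynomially many edges in $L$. We then cannot keep every window balanced. Instead we let windows become overloaded, and use a local lemma for sums to ensure that this affects only a tiny fraction of every stretch of every path.

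For Theorem~\ref{thm:lower} we view the positions of $B+1$ worms as a point in $\mathbb Z^{B+1}$. Any schedule moves this point monotonically, so it has to cross every hyperplane $y_0+\dots+y_B=M$ in front of it. One shared edge forbids a cube of side about $L$. A piece of the hyperplane of side $RL$ is covered by about $R^B$ such cubes, and each worm has to accommodate only about $R^{B-1}$ of the corresponding edges per $L$ steps. So we can build an impassable wall with $R\approx L^{1/(B-1)}$, which forces the worms to start far apart. The wall works only against worms that play different roles in it. We arrange this by perfect hashing, which costs the factor $\log C$. For Theorem~\ref{thm:odd} we use the hash functions one after another along the path. The worms may then try to regroup on the way, but a counting argument shows that this needs too many overtakings.

\paragraph*{Other related work.}
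Greenberg and Oh~\cite{GO} gave, under mild restrictions, a randomized algorithm that routes $n$ worms in time $O(C\min\{D,L\}(D+L\log n))$. Cypher, Meyer auf der Heide, Scheideler and V\"ocking~\cite{CMSV} gave online protocols for links of bandwidth $B$. The term $LCD^{1/B}$ already occurs in their bounds, along with a dependence on the number of worms, and we claim no novelty for the argument in Section~\ref{sec:one}. Ranade, Schleimer and Wilkerson~\cite{RSW} obtained nearly tight bounds for butterflies and optimal offline schedules for trees and meshes. For single packets, schedules of length $O(C+D)$ with very small buffers or very short waits are due to Scheideler~\cite{Scheideler} and Rothvo\ss~\cite{Rothvoss}. The case $L=1$ of Theorem~\ref{thm:upper} is a statement of this kind. Busch, Magdon-Ismail, Mavronicolas and Spirakis~\cite{BMMS} proved lower bounds for packets that may never wait once they have started. In our lower bounds the worms may wait anywhere and for any length of time.

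\section{Schedules in arbitrary networks}\label{sec:upper}
In this section we prove Theorem~\ref{thm:upper}. We begin with some notation. A \emph{timetable} assigns to each worm $p$ real numbers $\tau(p,j)$ for $1\le j\le d_p+L$, such that
\[
\tau(p,1)\ge1\qquad\text{and}\qquad 1\le\tau(p,j+1)-\tau(p,j)\le3 .
\]
A pair $a=(p,j)$ with $j\le d_p$ is an \emph{arrival} at the edge $e_{p,j}$, and $\tau(a)$ is its time. Different arrivals at the same edge belong to different worms. A \emph{collision} is a set of $B+1$ arrivals at one edge whose times differ pairwise by less than $3L$.

A timetable without collisions gives a schedule of length at most $\max\tau$. Indeed, let $h_p$ reach the value $j$ at time $\lfloor\tau(p,j)\rfloor$. These times are strictly increasing in $j$. If $p$ holds $e_{p,j}$ at time $t$, then $\tau(p,j)<t+1\le\tau(p,j+L)$, and so $\tau(p,j)\in[t+1-3L,\,t+1)$. Hence $B+1$ worms holding one edge would form a collision.

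We will use the following version of the Lov\'asz Local Lemma. It is in the spirit of the partial resampling framework of Harris and Srinivasan~\cite{HS}; see~\cite[Lemma~3.5]{LA} for a more general statement. A proof is included in Appendix~\ref{app:omitted}.

\begin{proposition}[Local lemma for sums]\label{prop:lll}
Consider finitely many nonnegative random variables, called terms, which are partitioned into rows. Each term is a function of at most $s$ members of a family of independent variables. Suppose that the terms in any one row have total expectation at most $1/8$, and that the terms depending on any one variable have total expectation at most $1/(8s)$. Then with positive probability the sum of every row is less than $1$.
\end{proposition}

We proceed as follows. Section~\ref{sec:one} gives the bound with $D^{1/B}$. In Section~\ref{sec:delays} we define slowly varying delays. We apply them repeatedly in Section~\ref{sec:spread} to spread out the arrivals, and once more in Section~\ref{sec:final} to remove all collisions.

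\subsection{One delay per worm}\label{sec:one}
If $B+1$ arrival times are independent and each is uniform on an interval of length $w$, then by conditioning on the first of them we get
\begin{equation}\label{eq:collision}
\P[\text{they form a collision}]\le(6L/w)^B .
\end{equation}
Let $w=300\,LCD^{1/B}/B$ and $\tau(p,j)=j+x_p$, where the $x_p$ are independent and uniform on $[0,w]$. For each set of $B+1$ arrivals at a common edge, take the indicator that they collide as a term, in a row of its own. The terms that depend on $x_p$ have total expectation at most
\[
D\binom{C}{B}\Bigl(\frac{6L}{w}\Bigr)^B\le D\Bigl(\frac{6eLC}{Bw}\Bigr)^B\le18^{-B}\le\frac1{8(B+1)} .
\]
By Proposition~\ref{prop:lll} with $s=B+1$, some outcome has no collision. This gives a schedule of length $D+L+w=O(D+LCD^{1/B}/B)$ and proves the theorem for $B=1$. From now on let $B\ge2$.

\subsection{Slowly varying delays}\label{sec:delays}
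For a point $x$ on the circle $\mathbb R/2\mathbb Z$, let $\|x\|\in[0,1]$ be its distance from $0$.

\begin{experiment}\label{exp:delay}
Let a width $w>0$ and an integer period $P\ge1$ be given. For each worm $p$ and each $b=0,1,\dots$ choose $U_{p,b}\in\mathbb R/2\mathbb Z$ independently and uniformly. Let $V_{p,b}\in[0,2)$ be the representative of $U_{p,b+1}-U_{p,b}$. For $j=(b+\alpha)P$ with $0\le\alpha<1$, define the delay
\[
x(p,j)=w\,\|U_{p,b}+\alpha V_{p,b}\| .
\]
\end{experiment}

\begin{lemma}\label{lem:delay}
In Random Experiment~\ref{exp:delay}, each $x(p,j)$ is uniform on $[0,w]$, and $|x(p,j+1)-x(p,j)|\le2w/P$. Each delay is a function of two variables of its own worm. The variable $U_{p,b}$ is used only by the delays $x(p,j)$ with $(b-1)P\le j<(b+1)P$.
\end{lemma}
\begin{proof}
The variables $U_{p,b}$ and $V_{p,b}$ are independent. So $U_{p,b}+\alpha V_{p,b}$ is uniform on the circle, and its distance from $0$ is uniform on $[0,1]$. As a function of a real argument $j$, this point moves continuously with speed at most $2/P$. The remaining statements hold by definition.
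\end{proof}

\subsection{Spreading the arrivals}\label{sec:spread}
Let $N_*$ be a sufficiently large absolute constant, and let $K$ be a constant that is sufficiently large in terms of $N_*$. Put
\[
S=\bigl\lceil KL^{B/(B-1)}\bigr\rceil,\qquad N_0=\max\{C/B,\,N_*\},\qquad N_{i+1}=\sqrt{N_i},\qquad w_i=N_iS .
\]
Let $f$ be the first index with $N_f\le N_*^2$. Note that $N_f\ge N_*$. Further, let $\eta_i=N_i^{-1/8}$, $\rho_0=1$ and $\rho_{i+1}=(1+\eta_i)^2\rho_i$. Since $N_{f-j}\ge N_*^{2^j}$, we have for all $i\le f$
\begin{equation}\label{eq:sums}
\rho_i\le2,\qquad \sum_{j=i}^{f}w_j\le2w_i,\qquad \sum_{j=0}^{f}\frac1{N_j}\le\frac14 .
\end{equation}
A \emph{block} is the set of arrivals $(p,j)$ with $bS\le j<(b+1)S$, for some worm $p$ and integer $b$.

We start from $\tau_0(p,j)=2j$. For $i<f$ we obtain $\tau_{i+1}$ by adding to $\tau_i$ a suitable outcome of Random Experiment~\ref{exp:delay} with width $w_i$ and period $\lceil N_iw_i\rceil$.

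Call an arrival $a$ at an edge $e$ \emph{$i$-good} if every interval $[t,t+w_i)$ inside $[\tau_i(a)-5w_i,\,\tau_i(a)+5w_i)$ contains the $\tau_i$-times of at most $\rho_iBN_i$ arrivals at $e$. Every arrival is $0$-good because $C\le BN_0$. If $a$ is $i$-good, then
\begin{equation}\label{eq:near}
\text{at most $20BN_i$ arrivals $a'$ at $e$ satisfy }|\tau_i(a')-\tau_i(a)|\le4w_i .
\end{equation}
The next lemma shows that very few arrivals stop being good, and that this can be achieved in all blocks at once.

\begin{lemma}\label{lem:stage}
Let $i<f$ and let $\tau_i$ be given. We can choose $\tau_{i+1}$ so that every block contains fewer than $S/N_i^{B+1}$ arrivals that are $i$-good but not $(i+1)$-good.
\end{lemma}
\begin{proof}
We drop the index $i$ from $N_i,w_i,\eta_i,\rho_i$ and write $w'=w_{i+1}=w/\sqrt N$. A \emph{grid interval} is a half-open interval of length $(1+\eta)w'$ that starts at a multiple of $\eta w'$. Every interval $[t,t+w')$ is contained in a grid interval.

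Let $a$ be an $i$-good arrival at $e$, and let $J_a=[\tau_i(a)-w,\,\tau_i(a)+2w]$. Let $F_a$ be the event that some grid interval inside $J_a$ contains the $\tau_{i+1}$-times of more than $\rho_{i+1}B\sqrt N$ arrivals at $e$. We have $\tau_{i+1}(a)\in[\tau_i(a),\tau_i(a)+w]$ and $7w'\le w$. Hence $a$ is $(i+1)$-good unless $F_a$ occurs.

We first bound $\P[F_a]$. The delays are uniform on $[0,w]$. So at almost every $t\in J_a$, the densities of the new arrival times at $e$ add up to $1/w$ times the number of old arrival times in $[t-w,t)$. As $a$ is $i$-good, this is at most $\rho BN/w$. A grid interval inside $J_a$ therefore receives in expectation at most $\mu=(1+\eta)\rho B\sqrt N$ arrivals. They land in it independently, since they belong to different worms. Moreover $(1+\eta)\mu=\rho_{i+1}B\sqrt N$, and $J_a$ contains at most $3N^{5/8}\le N$ grid intervals. A Chernoff bound (Proposition~\ref{prop:chernoff}) gives
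\[
\P[F_a]\le N\exp(-BN^{1/4}/3).
\]

For each $i$-good arrival $a$ we take the term $X_a=(N^{B+1}/S)\,\mathbf 1[F_a]$, and we let the blocks define the rows. A row has total expectation at most $N^{B+2}\exp(-BN^{1/4}/3)$.

Only arrivals $a'$ at $e$ with $|\tau_i(a')-\tau_i(a)|\le2w$ can land in $J_a$. We regard $X_a$ as a function of their delays. By~\eqref{eq:near} it depends on at most $s=40BN$ variables. Conversely, fix an arrival $a'$. The $i$-good arrivals $a$ whose terms use the delay of $a'$ are within distance $4w$ of each other. Applying~\eqref{eq:near} to one of them shows that there are at most $20BN$. Each variable is used by at most $2\lceil Nw\rceil\le4N^2S$ delays. So the terms depending on it have total expectation at most
\[
4N^2S\cdot20BN\cdot\frac{N^{B+1}}{S}\cdot N\exp(-BN^{1/4}/3)=80BN^{B+5}\exp(-BN^{1/4}/3).
\]
Note that $S$ has cancelled. If $N_*$ is large enough, then for all $N\ge N_*$ and all $B$ this is at most $1/(320BN)=1/(8s)$, and the bound for a row is at most $1/8$. Proposition~\ref{prop:lll} now yields an outcome in which fewer than $S/N^{B+1}$ of the events $F_a$ occur in each block.
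\end{proof}

Fix $\tau_1,\dots,\tau_f$ according to Lemma~\ref{lem:stage}. For an arrival $a$, let $n_a$ be the number of arrivals $a'$ at the same edge with $|\tau_f(a')-\tau_f(a)|\le2w_f$. A single $n_a$ may be large, but we only need a moment bound.

\begin{claim}\label{cla:moment}
For every block $I$ we have $\sum_{a\in I}n_a^B\le2S\,(20BN_f)^B$.
\end{claim}
\begin{proof}
By~\eqref{eq:sums}, the difference $\tau_f-\tau_i$ takes values in $[0,2w_i]$. So every arrival counted by $n_a$ is within distance $2w_f+2w_i\le4w_i$ of $a$ under $\tau_i$. By~\eqref{eq:near}, it follows that $n_a\le20BN_i$ whenever $a$ is $i$-good. Each arrival is either $f$-good, or it is $i$-good but not $(i+1)$-good for some $i<f$. Therefore
\[
\sum_{a\in I}n_a^B\le S(20BN_f)^B+\sum_{i<f}\frac{S}{N_i^{B+1}}(20BN_i)^B
=S(20B)^B\Bigl(N_f^B+\sum_{i<f}\frac1{N_i}\Bigr),
\]
and the claim follows from~\eqref{eq:sums}.
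\end{proof}

\subsection{Removal of the collisions}\label{sec:final}
Let $\tau$ be obtained by adding to $\tau_f$ the delays of Random Experiment~\ref{exp:delay} with width $w_f$ and period $\lceil4N_f\rceil S$. By Lemma~\ref{lem:delay} and~\eqref{eq:sums}, the increments of $\tau$ along a path differ from $2$ by at most $\sum_{i<f}2/N_i+1/2\le1$. Hence $\tau$ is a timetable. Its largest value is at most
\[
2(D+L)+2w_0=O\bigl(D+CL^{B/(B-1)}/B\bigr).
\]

Since $3L\le w_f$, a set of $B+1$ arrivals at one edge can collide under $\tau$ only if their $\tau_f$-times are pairwise within $2w_f$. For each such set we take the indicator of a collision as a term, in a row of its own. A term depends on $s=2(B+1)$ variables. An arrival $a$ takes part in at most $\binom{n_a}{B}\le(en_a/B)^B$ terms. Each variable is used by the arrivals of at most $2\lceil4N_f\rceil\le10N_f$ blocks. By~\eqref{eq:collision} and Claim~\ref{cla:moment}, the terms depending on one variable have total expectation at most
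\[
10N_f\cdot2S\,(20eN_f)^B\Bigl(\frac{6L}{N_fS}\Bigr)^B
=20N_f\,\frac{(120eL)^B}{S^{B-1}}\le20N_*^2\,\frac{(120e)^B}{K^{B-1}} .
\]
As $B-1\ge B/2$, a large enough $K$ makes this at most $1/(8s)$ for all $B\ge2$. By Proposition~\ref{prop:lll}, some outcome has no collision. Together with Section~\ref{sec:one}, this proves Theorem~\ref{thm:upper}.

\section{Lower bounds for any number of channels}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}. In all our instances the worms are divided into \emph{types} of
\[
u=\lfloor C/(B+1)\rfloor
\]
worms each. Thus $B+1$ types contain between $C/2$ and $C$ worms. The edges that we want worms to share are pairwise vertex-disjoint and are called \emph{gates}. A worm moves from one of its gates to the next along a private path. If several private paths of length one are parallel, we may merge them. This only adds constraints, and the merged edge has no more users than the gate before it. So the lower bounds also hold for simple paths in graphs without parallel edges.

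We first recall the bound of~\cite{CMS} in the form that we need.

\begin{proposition}[Cole, Maggs and Sitaraman]\label{prop:cms}
$T_B(C,D,L)=\Omega(LC\min\{D,L\}^{1/B}/B)$.
\end{proposition}
\begin{proof}
Let $\gamma=\lfloor(\min\{D,L\}/4)^{1/B}/e\rfloor$. If $\gamma=0$, the trivial bound $LC/B$ suffices. Otherwise take $\gamma(B+1)$ types, and for every set of $B+1$ types one gate that is used by all their worms. We will repeatedly use
\begin{equation}\label{eq:factorial}
\frac{(B+1)^{B-1}}{(B-1)!}\le\frac{(B+1)^B}{B!}=\prod_{i=1}^B\Bigl(1+\frac1i\Bigr)^i\le e^B .
\end{equation}
It shows that a worm has at most $(e\gamma)^B$ gates, so its path needs at most $\min\{D,L\}/2$ edges. Each worm then holds its whole path for at least $L/2$ steps. At most $B$ worms can do so at once, because any $B+1$ of them share a gate. There are at least $\gamma C/2$ worms, so every schedule has length at least $\gamma CL/(4B)$.
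\end{proof}

\subsection{Rounds}\label{sec:rounds}
Let $L\ge8$ and $\ell=2\lfloor L/8\rfloor$, so that $L/8\le\ell\le L/4$. We describe the path of a worm by a sequence of \emph{rounds}. These are pairwise disjoint sets of at most $L/8$ gates each. We pad with private edges so that round $z$ occupies exactly the edges number $(z-1)\ell+1,\dots,z\ell$ of the path, and each gate is followed by at least one private edge.

Given a schedule, let $y_p(t)=\lfloor h_p(t)/\ell\rfloor$. We say that an integer $z$ is \emph{recent} for $p$ at time $t$ if $y_p(t)\in\{z,z+1\}$.

\begin{lemma}\label{lem:rounds}
Every schedule has the following properties.
\begin{enumerate}
\item If $z$ is the number of a round of $p$ and is recent for $p$ at time $t$, then $p$ holds all gates of this round at the times $t,\dots,t+\ell-1$.
\item Let $p_0,\dots,p_k$ be worms and $M$ an integer with $\sum_iy_{p_i}(t_0)\le M$. Then there are a time $t$ and integers $z_i\ge y_{p_i}(t_0)$ with $\sum_iz_i=M$, such that each $z_i$ is recent for $p_i$ at time $t$.
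\end{enumerate}
\end{lemma}
\begin{proof}
At the times in the first statement we have $z\ell\le h_p<(z+3)\ell$, and hence $h_p-L<(z-1)\ell$.

For the second statement, let $t\ge t_0$ be the first time with $\sum_iy_{p_i}(t)\ge M$. If $t=t_0$, take $z_i=y_{p_i}(t_0)$. Otherwise the sum is less than $M$ at time $t-1$, and each summand grows by at most $1$ in one step. So we can choose $z_i\in\{y_{p_i}(t-1),y_{p_i}(t)\}$ with sum exactly $M$.
\end{proof}

\subsection{Walls}
\paragraph*{Construction.}
Let $\gamma,R\ge1$ be integers that we fix later, and put $M=(B+1)R$. We take $g=\gamma(B+1)$ types, and hence $n\ge\gamma C/2$ worms. Every worm has $M$ rounds.
\begin{description}
\item[Teams.] A \emph{team} is a set of at most $C$ worms, each of which is given a \emph{role} in $\{0,\dots,B\}$. We want any $B+1$ worms to have distinct roles in some team.

For each set of $B+1$ types we form one team of all their worms, with one role per type. This takes care of worms of distinct types. For each set of $B$ types we form $q=\lceil e^B(B+1)\ln C\rceil$ teams of all their worms, with roles given by a family of perfect hash functions~\cite{FK}. Such a family exists by the usual argument. By~\eqref{eq:factorial}, random roles are distinct on $B+1$ given worms with probability $B!/(B+1)^B\ge e^{-B}$, and there are fewer than $C^{B+1}$ sets of $B+1$ worms to consider.

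\item[Gates.] For each team and each tuple $(z_0,\dots,z_B)$ of positive integers with sum $M$, we create one gate. Every member of the team with role $i$ uses this gate in its round $z_i$.
\end{description}
The congestion is at most $C$ and the dilation is $M\ell$. Using~\eqref{eq:factorial} and $q\le e^{2B}\log C$, the number of teams that contain a given worm is
\[
\binom{g-1}{B}+q\binom{g-1}{B-1}\le e^B\gamma^B+qe^B\gamma^{B-1}\le e^{3B}\gamma^{B-1}(\gamma+\log C).
\]
Each of them contributes at most $\binom{M}{B-1}\le e^BR^{B-1}$ gates to any one round of the worm. The construction is therefore valid provided that
\begin{equation}\label{eq:fit}
e^{4B}(\gamma R)^{B-1}(\gamma+\log C)\le L/8\qquad\text{and}\qquad(B+1)R\ell\le D .
\end{equation}

\paragraph*{Correctness.}
Say that worm $p$ \emph{enters} at the first time with $y_p=1$.

\begin{claim}\label{cla:wall}
In any schedule, at most $B$ worms enter during any $R\ell$ consecutive steps.
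\end{claim}
\begin{proof}
Suppose that $B+1$ worms do. Choose a team in which they have distinct roles, and let $p_i$ be the one with role $i$. At the time $t_0$ when the last of them enters, we have $1\le y_{p_i}(t_0)\le R$ for all $i$. In particular $\sum_iy_{p_i}(t_0)\le M$. By Lemma~\ref{lem:rounds}, there are positive integers $z_i$ with sum $M$ and a time at which each $p_i$ holds all gates of its round $z_i$. At that time the gate $(z_0,\dots,z_B)$ of the team is held by $B+1$ worms, a contradiction.
\end{proof}

Thus a schedule of length $T$ satisfies $n\le B\lceil T/(R\ell)\rceil$. Since $n\ge B+1$, this forces $T>R\ell$, and then
\begin{equation}\label{eq:walltime}
T\ge\frac{nR\ell}{2B}\ge\frac{\gamma R\cdot LC}{32B}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The term $D$ is trivial. If $D\le BL$, then $D^{1/B}\le2\min\{D,L\}^{1/B}$ and Proposition~\ref{prop:cms} applies. So let $D>BL$. Let $K_0$ be a large constant and put
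\[
\kappa=\frac1{K_0}\min\bigl\{D^{1/B},\,(L/\log C)^{1/(B-1)}\bigr\}.
\]
If $\kappa<1$, the trivial bound $LC/B$ suffices. Otherwise let
\[
R=\lfloor\min\{\kappa,\,D/(BL)\}\rfloor\ge1,\qquad\gamma=\lfloor\kappa/R\rfloor\ge1 .
\]
Then $\kappa/2\le\gamma R\le\kappa$, and the second condition in~\eqref{eq:fit} holds. If $R=\lfloor\kappa\rfloor$, then $\gamma=1\le\log C$. If not, then $R\ge D/(2BL)$ and $\gamma\le2BL\kappa/D$. Moreover $\kappa^{B-1}\log C\le L/K_0^{B/2}$. For $B\ge2$ this follows from the definition of $\kappa$, and for $B=1$ from the assumption $L\ge K_0\log C$. In all cases
\[
(\gamma R)^{B-1}(\gamma+\log C)\le2\kappa^{B-1}\log C+\frac{2BL\kappa^B}{D}\le\frac{2L}{K_0^{B/2}}+\frac{2BL}{K_0^B}.
\]
For a large enough $K_0$ this is at most $e^{-4B}L/8$ for all $B$. This gives the first condition in~\eqref{eq:fit}, and in particular $L\ge 8$. By~\eqref{eq:walltime}, every schedule has length at least $\kappa LC/(64B)$.
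\end{proof}

\section{An odd number of channels}\label{sec:odd}
This section is devoted to the proof of Theorem~\ref{thm:odd}. Let $B=2k+1$. The idea is to force many \emph{pairs} of worms to pass each other, in places where only $k$ disjoint pairs can do so at the same time. In each of several segments a worm follows two lanes at once. All worms traverse the first lane in the same direction, while the direction in the second lane is given by one bit of a codeword. Two nearby worms with different bits meet head-on in the second lane. They can avoid this by reordering, but every overtaking is a meeting in the first lane.

We need codewords for which no sequence of orders is cheap. Suppose that each of $n$ worms has a word in $\{0,1\}^r$, and let $\pi_1,\dots,\pi_r$ be linear orders of the worms. An \emph{alternation} is an index $s$ together with two worms that are neighbors in $\pi_s$ and differ in their $s$-th bit. An \emph{inversion} is an index $s<r$ together with two worms that are ordered differently by $\pi_s$ and $\pi_{s+1}$. The following lemma is proved by counting in Appendix~\ref{app:omitted}.

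\begin{lemma}\label{lem:code}
Let $n\ge100$ and $r\ge10\log n$. There are words in $\{0,1\}^r$ for $n$ worms such that every sequence $\pi_1,\dots,\pi_r$ has more than $nr/50$ alternations and inversions in total.
\end{lemma}

\paragraph*{Construction.}
Let $r=\lceil10\log(CL)\rceil$ and $F=L/(16B^{3k})$, and let $\ell$ be as in Section~\ref{sec:rounds}. If $F<1$, then $B\ge3$ and $L$ is bounded in terms of $B$, so the trivial bound suffices. If $D<r\ell$, then $D/r\le\min\{D,L\}$ and Proposition~\ref{prop:cms} suffices. In the remaining case
\[
m=\bigl\lfloor\min\{D/(r\ell),\,F^{1/(B-1)}\}\bigr\rfloor,\qquad
g=\bigl\lfloor(F/m^{B-1})^{1/B}\bigr\rfloor,\qquad G=B^3m^2
\]
are positive integers. Put $n=gu\le CL$. Since $gm\ge(Fm)^{1/B}/2$, we have
\[
nm\ell=\Omega\bigl(LC(Lm)^{1/B}\bigr)=\Omega\Bigl(LC\min\bigl\{(D/r)^{1/B},\,L^{1/(B-1)}\bigr\}\Bigr),
\]
with constants depending on $B$. It remains to prove a lower bound of $\Omega(nm\ell)$. If $n<100$, this follows from $m\ell\le D$. So let $n\ge100$.
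\begin{description}
\item[Worms.] There are $G$ \emph{groups}, each consisting of $g$ types and hence of $n$ worms. The worms in each group receive the words from Lemma~\ref{lem:code}.

\item[Stations.] A \emph{pattern} is a set of types that is a union of $k+1$ sets, each of which consists of one type or of two types from the same group. A \emph{station} has one gate for each pattern. A worm that visits the station uses the gates whose pattern contains its type. There are at most $g(Gg^2)^k=B^{3k}g^Bm^{B-1}\le L/16$ such gates. Each gate has at most $(2k+2)u\le C$ users.

\item[Paths.] There are $2rm$ stations, namely $A_1,\dots,A_{rm}$ and $A'_{s,i}$ for $1\le s\le r$ and $1\le i\le m$. Each worm has $rm$ rounds. In round $z=(s-1)m+i$ it visits $A_z$ and one more station. This is $A'_{s,i}$ if its $s$-th bit is $0$, and $A'_{s,m+1-i}$ otherwise.
\end{description}
A round has at most $L/8$ gates, a worm visits each station once, and the dilation is $rm\ell\le D$.

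\paragraph*{Correctness.}
Suppose for a contradiction that there is a schedule of length $T\le m\ell\lfloor n/100\rfloor$. A \emph{meeting} consists of a station and two worms from the same group such that, at some time, the rounds in which they visit this station are recent for both. We bound the number of meetings from above and from below.

\begin{claim}\label{cla:few}
There are at most $2kB^2rmT/\ell$ meetings.
\end{claim}
\begin{proof}
Say that a worm \emph{occupies} a station when it holds all of its gates there, and call two worms from the same group a \emph{pair}. A station is never occupied by $k+1$ disjoint pairs. Their types would form a pattern, and its gate would be held by $B+1$ worms. So at any time at most $k$ groups have two or more worms occupying the station, and each of these groups has at most $B$ such worms. Hence at most $kB^2$ pairs occupy the station. On the other hand, by Lemma~\ref{lem:rounds} each meeting makes its pair occupy its station for at least $\ell$ steps. The claim follows by summing over the $2rm$ stations and the $T$ steps.
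\end{proof}

\begin{claim}\label{cla:many}
Each group has more than $nr/100$ meetings.
\end{claim}
\begin{proof}
For a worm $p$ of the group, let $t_s(p)$ be the first time with $y_p=(s-1)m+1$. Let $\pi_s$ order the group by $t_s$, with ties broken arbitrarily.

Consider an inversion at $s$, where $p$ precedes $p'$ in $\pi_s$ but not in $\pi_{s+1}$. At time $t_s(p)$ we have $y_{p'}\le y_p=(s-1)m+1$. At the later time $t_{s+1}(p')$ we have $y_p\le y_{p'}=sm+1$. The difference $y_p-y_{p'}$ changes by at most $1$ per step. So at some time in between, $y_p$ and $y_{p'}$ have a common value in $[(s-1)m+1,\,sm+1]$. Both this value and its predecessor are recent for the two worms. Hence they meet at one of the stations $A_{(s-1)m+1},\dots,A_{sm}$.

Next, divide the times $1,\dots,T$ into at most $n/100$ windows of at most $m\ell$ consecutive steps. Consider an alternation at $s$ between $p$ and $p'$ such that $t_s(p)$ and $t_s(p')$ lie in the same window. At the later of these two times, one of the numbers $y_p-(s-1)m$ and $y_{p'}-(s-1)m$ equals $1$, and the other lies in $[1,m]$. By Lemma~\ref{lem:rounds}, there are $i,i'\ge1$ with $i+i'=m+1$ and a time at which $(s-1)m+i$ is recent for $p$ and $(s-1)m+i'$ is recent for $p'$. The $s$-th bits of the two worms differ, so in these rounds they visit the same station among $A'_{s,1},\dots,A'_{s,m}$. This is again a meeting.

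All the meetings found in this way are distinct, since the station determines both $s$ and the case. For each $s$, at most $n/100$ pairs of neighbors in $\pi_s$ lie in different windows. By Lemma~\ref{lem:code}, we have found more than $nr/50-nr/100$ meetings.
\end{proof}

The two claims give
\[
\frac{Gnr}{100}<\frac{2kB^2rmT}{\ell}\le\frac{2kB^2m^2nr}{100}.
\]
This contradicts $G=B^3m^2$. Therefore every schedule is longer than $m\ell\lfloor n/100\rfloor\ge nm\ell/200$, which proves Theorem~\ref{thm:odd}.

\section{Conclusion}
We determined the worst-case time of wormhole routing up to a factor $O(\log C)$ whenever $B\ge2$ or $L\ge16$, and up to a constant factor in a wide range of parameters. This extends the result of Cole, Maggs and Sitaraman~\cite{CMS} to messages that are shorter than their paths. With one channel, congestion and dilation multiply even for messages of constant length. With two or more channels the dilation enters only additively.

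It would be interesting to know whether the factor $(\log C)^{1/(B-1)}$ can be removed for even $B$ and long paths. The proof in Section~\ref{sec:odd} does not extend to this case, because $B+1$ worms cannot be split into pairs. A second question concerns $B=1$ and $L<16$. We did not optimize the constant $16$, but our construction needs a worm to hold edges of two lanes at once, so it says nothing about $L=1$. Finally, the schedules in Theorem~\ref{thm:upper} are chosen with full knowledge of all paths. We do not know how close a distributed protocol can come to this bound.

\appendix

\section{Concentration bounds}
\begin{proposition}[Chernoff bound, see e.g.~\cite{MU}]\label{prop:chernoff}
Let $X$ be a sum of independent indicator variables with $\E[X]\le\mu$, and let $0<\eta\le1$. Then
\[
\P[X\ge(1+\eta)\mu]\le\exp(-\eta^2\mu/3).
\]
\end{proposition}

\section{Omitted proofs}\label{app:omitted}
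\begin{proof}[Proof of Proposition~\ref{prop:lll}]
For a set $\mathcal S$ of terms define
\[
W(\mathcal S)=\prod_{\text{rows }\mathcal R}\max\Bigl\{0,\;1-\sum_{X\in\mathcal S\cap\mathcal R}X\Bigr\},\qquad Z(\mathcal S)=\E[W(\mathcal S)].
\]
Removing terms from $\mathcal S$ does not decrease any factor. We show by induction on $|\mathcal S|$ that for every term $X\notin\mathcal S$,
\begin{equation}\label{eq:induction}
Z(\mathcal S\cup\{X\})\ge(1-2\E[X])\,Z(\mathcal S).
\end{equation}
Let $\mathcal N\subseteq\mathcal S$ consist of the terms that lie in the row of $X$ or share a variable with $X$. Their total expectation is at most $1/8+s/(8s)=1/4$. Adding $X$ lowers the factor of its row by at most $X$, and the product of the other factors is at most $W(\mathcal S\setminus\mathcal N)$. The latter is independent of $X$. Therefore
\[
Z(\mathcal S)-Z(\mathcal S\cup\{X\})\le\E[X]\,Z(\mathcal S\setminus\mathcal N).
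\]
Now add the terms of $\mathcal N$ back one at a time. The induction hypothesis gives
\[
Z(\mathcal S)\ge Z(\mathcal S\setminus\mathcal N)\prod_{Y\in\mathcal N}(1-2\E[Y])\ge\frac12\,Z(\mathcal S\setminus\mathcal N).
\]
The last two inequalities imply~\eqref{eq:induction}. Since $Z(\emptyset)=1$ and $\E[X]\le1/8$ for all $X$, the set of all terms has $Z>0$. Hence with positive probability all row sums are less than $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Put $x=nr$, so that there are $2^x$ ways to choose the words. Suppose that a choice admits orders $\pi_1,\dots,\pi_r$ with at most $x/50$ alternations and inversions in total. Then it can be reconstructed from the following data.
\begin{itemize}
\item The order $\pi_1$. There are at most $n^n\le2^{0.1x}$ possibilities.
\item For each worm and each $s<r$, the change in its rank from $\pi_s$ to $\pi_{s+1}$. In absolute value, this change is at most the number of inversions at $s$ that involve the worm. So the changes form an integer vector with fewer than $x$ coordinates and $\ell_1$-norm at most $v=\lfloor x/25\rfloor$. There are at most $2^v\binom{x+v}{v}\le(52e)^{x/25}\le2^{0.29x}$ such vectors.
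\item The positions of the alternations in $\pi_1,\dots,\pi_r$. These are at most $x/50$ out of fewer than $x$ positions, which leaves at most $(50e)^{x/50}\le2^{0.15x}$ possibilities.
\item For each $s$, the $s$-th bit of the first worm in $\pi_s$. There are $2^r\le2^{0.01x}$ possibilities.
\end{itemize}
Indeed, the first two items determine all the orders, and the last two then determine all the bits. So at most $2^{0.55x}<2^x$ choices of words admit such orders, and any other choice satisfies the lemma.
\end{proof}

\end{document}
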